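\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{example}[prop]{Example}
\newtheorem{rmk}[prop]{Remark}
\numberwithin{equation}{section}

\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\Set}{\mathrm{Set}}
\newcommand{\sSet}{\mathrm{sSet}}
\newcommand{\sk}{\mathrm{sk}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\ho}{ho}
\DeclareMathOperator{\cat}{cat}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator*{\colim}{colim}

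\title{Lifting homotopy $T$-algebra maps in finitely many steps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Johnson and Noel used the bar construction to obtain an obstruction theory for lifting a homotopy $T$-algebra map to a strict one. Their spectral sequence converges conditionally, provided that the monad $T$ commutes with geometric realization and the source is resolvable.

We give an obstruction theory for an arbitrary simplicial Quillen monad. If the source is a retract of an algebra built from a free algebra in $n$ rounds of cell attachments, then $n+1$ obstructions decide whether a map lifts, and the spectral sequence collapses at $E_{n+2}$ onto the rows $s\le n$. This needs no assumption on the monad or the target. The bounds are optimal, and a bound independent of the target exists only for sources of this kind. For $A_\infty$ algebras we prove the same bounds for the spectral sequence of Johnson and Noel itself.

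Examples show that the bar construction cannot give these results in general. It admits no such bound for rational $E_\infty$ algebras with $n=1$, it can miss an obstruction on every page, and neither hypothesis of Johnson and Noel can be dropped from their theorem.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A map of structured ring spectra is seldom found all at once. One starts with a map of spectra, checks in the homotopy category that it respects products and power operations, and then asks whether it comes from an $E_\infty$ map. The last step involves an infinite list of coherence conditions, and one would like to know how many of them have to be examined.

Johnson and Noel \cite[Theorem A]{JN} study this lifting problem for a simplicial Quillen monad $T$ on a simplicial model category $\cC$. Let $F$ and $U$ be the free and forgetful functors and let $X,Y$ be $T$-algebras. They assume that
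\begin{enumerate}
\item[(a)] $T$ commutes with geometric realization, and
\item[(b)] $X$ is \emph{resolvable}: it has a cofibrant replacement $\widetilde X$ for which the latching maps of $T^\bullet U\widetilde X$ are cofibrations.
\end{enumerate}
The bar construction then gives the \emph{$T$-algebra spectral sequence}
\begin{equation}\label{eq:JN}
E_2^{s,t}=\pi^s\pi_t\Map(T^\bullet UX,UY)\Longrightarrow \pi_{t-s}\Map(X,Y),
\end{equation}
which converges conditionally. Its corner $E_2^{0,0}$ is the set of maps of algebras over the induced monad $\mathrm hT$ on $\ho\cC$, and the differentials leaving the corner are obstructions to lifting, in the sense of Bousfield \cite{Bou89}.

We obtain a finite obstruction theory, without (a) or (b), from a different approximation of $X$. Using derived functors and homotopy pushouts, set
\begin{equation}\label{eq:ganea}
G_0=FUX,\qquad G_{s+1}=G_s\amalg_{FUG_s}FUX .
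\end{equation}
These algebras come with maps $p_s\colon G_s\to X$, and the unit gives a section of each $Up_s$. We call the homotopy spectral sequence of the tower $\Map(G_\bullet,Y)$ the \emph{Ganea spectral sequence}. A map $f\colon UX\to UY$ \emph{survives to stage $s$} if its adjoint $G_0\to Y$ extends over $G_s$. It \emph{lifts} if it is homotopic to $Ug$ for some $g\in\Map(X,Y)$. We write $\cat_TX\le n$ if $X$ is a retract of an algebra built from a free algebra in $n$ rounds of cell attachments (Definition~\ref{def:cat}). Every finite cell algebra has finite $\cat_T$.

Our first main result is:

\begin{thmA}
Let $T$ be any simplicial Quillen monad on a simplicial model category $\cC$, and let $X$ and $Y$ be any $T$-algebras. The Ganea spectral sequence has the following properties.
\begin{enumerate}
\item\label{A:corner} $E_1^{0,0}=\ho\cC(UX,UY)$ and $E_2^{0,0}=(\ho\cC)_{\mathrm hT}(UX,UY)$. The edge maps from $\pi_0\Map(X,Y)$ are the forgetful maps.
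\item\label{A:obs} For $f\colon UX\to UY$, let $O_s(f)$ be the space of maps $UG_s\to UY$ under $UX$, based at $f\circ Up_s$. An extension of $f$ over $G_s$ has an obstruction in $\pi_0O_s(f)$, which is trivial exactly when it extends over $G_{s+1}$. With a lift of $f$ as base point, $E_1^{s,t}=\pi_{t-s+1}O_{s-1}(f)$ for $t\ge s\ge1$.
\item\label{A:nat} The spectral sequence is natural in $X$, in $Y$, and in maps of monads.
\item\label{A:conv} It converges conditionally, that is, $\Map(X,Y)\simeq\lim_s\Map(G_s,Y)$, if either
\begin{enumerate}
\item[(i)] $U$ preserves sequential homotopy colimits, or
\item[(ii)] every algebra is the realization of its derived bar construction.
\end{enumerate}
\item\label{A:finite} Suppose only that $\cat_TX\le n$. Then the tower is pro-equivalent to the constant tower $\Map(X,Y)$, and
\[
f\colon UX\to UY\text{ lifts}\quad\Longleftrightarrow\quad f\text{ survives to stage }n+1 .
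\]
For any base point, $E_{n+2}$ consists of permanent cycles and $E_{n+2}^{s,t}$ is trivial for $s>n$.
\item\label{A:sharp} Both bounds in \eqref{A:finite} are attained for every $n$. For any $T$ and $X$, if survival to stage $N$ implies lifting for all $Y$ and $f$, then $\cat_TX\le N$.
\item\label{A:univ} Every cellular sequence $W_\bullet$ over $X$ starting with $FUX$ maps to $G_\bullet$ by a map which is the identity at stage $0$. In particular, the Ganea spectral sequence maps to the $T$-algebra spectral sequence, and detects a failure to lift at least as early.
\end{enumerate}
\end{thmA}

This is proven in Section~\ref{sec:proofA}. By \eqref{A:finite} and \eqref{A:sharp}, the number of obstructions needed for a given source is always $\cat_TX$ or $\cat_TX+1$. Nothing is assumed about the size of $UX$, and $Y$ need not be truncated. Condition (i) holds for every finitary simplicial Quillen monad on $\sSet^S$. Condition (ii) holds when (a) holds and all algebras are resolvable, as in the families of examples of \cite[\S4.4]{JN}.

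We have no general formula like \eqref{eq:JN} for the new $E_2$ term. However, our second main result, Theorem B of Section~\ref{sec:B}, says that for $A_\infty$ algebras the two spectral sequences agree from $E_2$ on. So in that case the bounds of \eqref{A:finite} hold for \eqref{eq:JN} itself, whose $E_2$ term over a field is computed by Hochschild cohomology.

One would like \eqref{eq:JN} to have these properties for every monad. The computations of Section~\ref{sec:comp} show that this is false, and mark the limits of Theorem A.
\begin{itemize}
\item Spheres with the antipodal action attain the bounds (Example~\ref{ex:sphere}).
\item For each $N$ there is a finite rational $E_\infty$ algebra $X$ with $\cat_TX\le1$, and an $H_\infty$ map out of $X$ which reaches $E_N$ in \eqref{eq:JN} and does not lift (Example~\ref{ex:koszul}).
\item Over a two-sorted algebraic theory, a map out of a two-cell algebra can reach every page of \eqref{eq:JN} and still not lift (Example~\ref{ex:phantom}). Here, as in the previous example, the Ganea spectral sequence detects the failure at stage $2$.
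\item If either (a) or (b) is dropped, there need not be any spectral sequence with the $E_2$ term and abutment in \eqref{eq:JN} (Examples~\ref{ex:noa} and~\ref{ex:nob}). Theorem A gives convergence in both examples.
\item Some hypothesis is needed in \eqref{A:conv}, whatever cellular sequence is used (Example~\ref{ex:omega}).
\end{itemize}

\subsection*{Related work}
For algebras over a monad on an $\infty$-category, the bar construction always recovers the algebra \cite[\S\S4.7.2--4.7.3]{HA}. This removes (a) and (b) once the derived adjunction is known to be monadic, but it gives no bound on the obstructions, and Quillen monads need not have this property. In general the derived bar construction computes maps out of a cocompletion \cite{Hes,BR}. For presentable $\infty$-categories, Yanovski \cite{Yan} recovers the algebra from a transfinite tower of monads. The homotopical monadicity theorem of Kong, May and Zou \cite{KMZ} assumes Reedy cofibrancy and a compatibility with realization.

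The recursion \eqref{eq:ganea} is not new. It is modeled on Ganea's construction \cite{Gan} and is of the type studied by Kelly \cite{Kel}. It is essentially dual to the towers of Dror--Dwyer and Farjoun \cite{DD,Far}; see also \cite{FI}. Likewise $\cat_T$ is an abstract Lusternik--Schnirelmann category of a familiar kind \cite{Yau}. The prototype for part \eqref{A:finite} is Ginsburg's theorem that the category of a space bounds the differentials in its Milnor--Moore spectral sequence \cite{Gin}. For exact monads on stable categories, \eqref{A:finite} is a standard nilpotence argument \cite{Chr,Mat}, and our comparison theorem is a nonadditive form of the one for Adams resolutions. For loop spaces, the relation between Ganea's spaces and $A_n$ maps is well understood \cite{Iwa,Tsu}. What is new here, to our knowledge, is the sharp finite lifting criterion for arbitrary monads, the associative case of Theorem B in its general form, and the counterexamples for \eqref{eq:JN}.

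\subsection*{Conventions/Terminology}
As in \cite{JN}, a simplicial monad $T$ is \emph{simplicial Quillen} if $\cC_T$ has a simplicial model structure for which $U$ is a simplicial right Quillen functor that preserves and reflects weak equivalences. The underlying $\infty$-categories of $\cC$ and $\cC_T$ are cocomplete, and the derived functors form an adjunction $F\dashv U$ between them \cite[Ch.~7]{Cis}, with $U$ conservative. The proof of Theorem A uses only these properties of the adjunction.

Unless we say \emph{strict} or describe a point-set model, we work in these $\infty$-categories. Thus $T=UF$ is the derived monad, $\Map$ is the derived mapping space, and colimits are homotopy colimits. A $(-1)$-connected space is a nonempty one.

\section{Cell algebras over a monad}

This section defines $\cat_T$ and proves the comparison theorem on which the rest of the paper depends.

\subsection{Cell attachments and category}

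\begin{defn}\label{def:cat}
A map of algebras $W\to W'$ is a \emph{cell attachment} if it is a pushout of $Fi\colon FA\to FB$, for some map $i\colon A\to B$ in $\cC$, along some map $FA\to W$. A sequence $W_0\to W_1\to\cdots$ is \emph{cellular} if $W_0$ is free and all its maps are cell attachments. The \emph{$T$-category} $\cat_TX$ is the least $n$ such that $X$ is a retract of the term $W_n$ of a cellular sequence, or $\infty$ if there is none.
\end{defn}

One attachment may add any number of cells, since $F$ preserves coproducts. The map from the initial algebra to a free algebra is a cell attachment.

Fix an algebra $X$. The adjunction induces one between algebras over $X$ and $\cC_{/UX}$. For the rest of this section all algebras, maps and homotopies are over $X$.

\begin{defn}
A map $j\colon Z\to Z'$ is \emph{$U$-constant} if $Uj$ factors through the terminal object $UX$ of $\cC_{/UX}$.
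\end{defn}

\begin{lem}\label{lem:ext}
Let $W\to W'$ be a cell attachment and let $j\colon Z\to Z'$ be $U$-constant.
\begin{enumerate}
\item For every $h\colon W\to Z$, the composite $jh$ extends over $W'$.
\item Given $h',h''\colon W'\to Z$ and a homotopy $H$ between their restrictions to $W$, the homotopy $jH$ extends to a homotopy $jh'\simeq jh''$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $W'=W\amalg_{FA}FB$. By adjunction, (1) asks for an extension of $A\to UZ\to UZ'$ along $A\to B$ in $\cC_{/UX}$. This composite factors through the terminal object, and a map to the terminal object always extends.

The data in (2) form a map $W'\amalg_WW'\to Z$. The fold map $W'\amalg_WW'\to W'$ is a pushout of $F(B\amalg_AB)\to FB$, so it is a cell attachment. Now apply (1) to it.
\end{proof}

\subsection{The comparison theorem}

The poset $\mathbb N$ is freely generated, as an $\infty$-category, by the arrows $s\to s+1$. Hence maps of sequences, and homotopies between them, can be constructed one square at a time.

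\begin{prop}\label{prop:compare}
Let $W_\bullet$ be cellular and let $Z_\bullet$ be a sequence of $U$-constant maps.
\begin{enumerate}
\item Every map $W_0\to Z_0$ extends to a map of sequences. A map $W_0\to Z_0$ exists if $UZ_0\to UX$ has a section.
\item Any two maps $\varphi,\varphi'\colon W_\bullet\to Z_\bullet$ become homotopic, as maps of sequences, after composition with the shift $j\colon Z_\bullet\to Z_{\bullet+1}$.
\end{enumerate}
\end{prop}

\begin{proof}
The first claim in (1) follows inductively from Lemma~\ref{lem:ext}(1), and the second holds because $W_0$ is free.

For (2), apply Lemma~\ref{lem:ext}(2) to the map from the initial algebra to $W_0$. This gives $H_0\colon j\varphi_0\simeq j\varphi'_0$. Suppose that $H_s\colon j\varphi_s\simeq j\varphi'_s$ has been constructed. Through the naturality squares of $\varphi$ and $\varphi'$, it is a homotopy between the restrictions of $\varphi_{s+1}$ and $\varphi'_{s+1}$ to $W_s$. Lemma~\ref{lem:ext}(2) extends $jH_s$ to a homotopy $H_{s+1}\colon j\varphi_{s+1}\simeq j\varphi'_{s+1}$, which is the required compatibility.
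\end{proof}

\section{Resolutions of $T$-algebras}

We now consider sequences which can play both roles in Proposition~\ref{prop:compare}. The sequence \eqref{eq:ganea} is one of these, while the skeleta of the bar construction are in general only cellular.

\subsection{The Ganea resolution}

\begin{defn}
A \emph{resolution} of $X$ is a cellular sequence $R_\bullet$ over $X$ which starts with the counit $R_0=FUX\to X$ and whose maps $R_s\to R_{s+1}$ are $U$-constant.
\end{defn}

The pushout in \eqref{eq:ganea} is formed over $X$, from the counit $FUG_s\to G_s$ and the map $FUp_s$. So $G_s\to G_{s+1}$ is a cell attachment. The adjoint of the pushout square is a factorization of $UG_s\to UG_{s+1}$ through $UX$ in $\cC_{/UX}$. Thus $G_\bullet$ is a resolution.

\begin{prop}\label{prop:shift}
Let $R_\bullet$ be a resolution of $X$. Then $\cat_TX\le n$ if and only if $R_n\to X$ has a section $\sigma$. In that case the shift $R_\bullet\to R_{\bullet+n+1}$ is homotopic, as a map of sequences over $X$, to the composite
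\[
R_\bullet\longrightarrow X\xrightarrow{\ \sigma\ }R_n\longrightarrow R_{\bullet+n+1},
\]
in which the two middle terms are constant sequences.
\end{prop}

\begin{proof}
A section exhibits $X$ as a retract of $R_n$. Conversely, let $X$ be a retract of the term $W_n$ of a cellular sequence, which we may take to be constant from then on. The retraction makes $W_\bullet$ a sequence over $X$. Proposition~\ref{prop:compare}(1) gives $W_n\to R_n$ over $X$, and $X\to W_n\to R_n$ is a section.

There are now two maps $R_\bullet\to R_{\bullet+n}$ over $X$: the $n$-fold shift, and the composite through $\sigma$. Their source is cellular and their target consists of $U$-constant maps. By Proposition~\ref{prop:compare}(2) they agree after one more shift.
\end{proof}

Let $B_\bullet X=(FU)^{\bullet+1}X$ be the derived bar construction.

\begin{prop}\label{prop:conv}
Let $R_\bullet$ be a resolution of $X$. Under either condition of Theorem A\eqref{A:conv}, the map $\colim_sR_s\to X$ is an equivalence.
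\end{prop}

\begin{proof}
The sequence $UR_\bullet$ is cofinal in a sequence $UR_0\to UX\to UR_1\to UX\to\cdots$ over $UX$, and so is the constant sequence $UX$. Therefore $\colim_s\Phi(UR_s)\simeq\Phi(UX)$ for every functor $\Phi$ on $\cC$.

Under (i), take $\Phi$ to be the identity and use that $U$ is conservative. Under (ii), take $\Phi=FT^k$ to see that $\colim_sB_kR_s\simeq B_kX$ for all $k$. Interchanging colimits gives
\[
\colim_sR_s\simeq\colim_s|B_\bullet R_s|\simeq|B_\bullet X|\simeq X. \qedhere
\]
\end{proof}

\subsection{Skeleta of the bar construction}

Put $\sk_s=\colim_{\Delta_{\le s}^{\mathrm{op}}}B_\bullet X$, so that $\Map(\sk_s,Y)=\Tot_s\Map(B_\bullet X,Y)$. Under (b), the strict bar construction of $\widetilde X$ is a Reedy cofibrant model of $B_\bullet X$, and if (a) also holds its realization is equivalent to $X$ \cite[\S\S3.2--3.3]{JN}. So \eqref{eq:JN} is the spectral sequence of the tower $\Map(\sk_\bullet,Y)$.

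Limits over $\Delta_{\le s}$, and colimits over its opposite, may be computed on the poset of nonempty subsets of $\{0,\dots,s\}$ \cite[Lemma 1.2.4.17]{HA}. The nerve of this poset has dimension $s$, so obstruction theory gives the following fact.

\begin{lem}\label{lem:nonempty}
A limit of $(s-1)$-connected spaces over $\Delta_{\le s}$ is nonempty. \qed
\end{lem}

\begin{lem}\label{lem:bar}
Let $A_s=\colim_{\Delta_{\le s}^{\mathrm{op}}}UB_\bullet X$. Then $\sk_{s+1}\simeq\sk_s\amalg_{FA_s}FUX$, and $\sk_\bullet$ is cellular. If $U$ preserves pushouts, then $\sk_\bullet\simeq G_\bullet$.
\end{lem}

\begin{proof}
The algebra $\sk_{s+1}$ is the colimit of the punctured cube $S\mapsto(FU)^{|S|}X$, where $\emptyset\ne S\subset\{0,\dots,s+1\}$ and the maps are counits. Split the cube in the direction of the outermost copy of $FU$, say the one indexed by $0$. The subsets omitting $0$ have colimit $\sk_s$. Those properly containing $\{0\}$ have colimit $FA_s$. The subset $\{0\}$ contributes $FUX$, and $FA_s\to FUX$ is $F$ applied to the augmentation. This gives the pushout.

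A colimit of a punctured cube is an iterated pushout. So if $U$ preserves pushouts then $A_s\simeq U\sk_s$, and the recursion becomes \eqref{eq:ganea}.
\end{proof}

\section{The spectral sequence}

\subsection{Proof of Theorem A}\label{sec:proofA}

For a sequence $R_\bullet$ over $X$, write $M_s=\Map(R_s,Y)$ and $M=\Map(X,Y)$, and put $M_s=*$ for $s<0$. A base point of $M$ makes $\Map(-,Y)$ a functor from algebras over $X$ to pointed spaces. The homotopy spectral sequence of the tower \cite[IX.4]{BK} is given, for $t\ge s\ge0$, by
\begin{equation}\label{eq:Er}
E_r^{s,t}=\im\Big(\pi_{t-s}\fib(M_{s+r-1}\to M_{s-1})\longrightarrow\pi_{t-s}\fib(M_s\to M_{s-r})\Big).
\end{equation}
The map here is induced by the $(r-1)$-fold shift. In particular $E_r^{0,0}=\im(\pi_0M_{r-1}\to\pi_0M_0)$, which is defined without a base point.

\begin{prop}\label{prop:unique}
Any two resolutions of $X$ give isomorphic spectral sequences from $E_2$ on, and the same subsets $E_r^{0,0}\subset\ho\cC(UX,UY)$.
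\end{prop}

\begin{proof}
Proposition~\ref{prop:compare}(1) gives maps in both directions which are the identity at stage $0$. This proves the second claim. Let $\alpha$ be either composite. By Proposition~\ref{prop:compare}(2) we have $j\alpha\simeq j$ over $X$, so $\alpha^*j^*\simeq j^*$ as maps of pointed towers. Hence $\alpha^*$ is the identity on the image \eqref{eq:Er} for $r\ge2$.
\end{proof}

\begin{prop}\label{prop:finite}
The conclusions of Theorem A\eqref{A:finite} hold for any resolution $R_\bullet$ of $X$.
\end{prop}

\begin{proof}
Let $\overline M_\bullet$ be the tower with $\overline M_s=M$ for $s\ge0$ and $\overline M_s=*$ for $s<0$. By Proposition~\ref{prop:shift}, the $(n+1)$-fold shift factors as
\begin{equation}\label{eq:factor}
M_{\bullet+n+1}\longrightarrow\overline M_\bullet\longrightarrow M_\bullet .
\end{equation}
In degrees $s\ge0$ the first map is the projection to $M_n$ followed by $\sigma^*$. The factorization comes from a homotopy over $X$, so it is pointed for every base point of $M$. Since $\sigma^*$ is also left inverse to $M\to M_n$, the map $\overline M_\bullet\to M_\bullet$ is a pro-equivalence.

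By \eqref{eq:factor}, an element of $\pi_iM_s$ which comes from $M_{s+n+1}$ comes from $M$. For $i=s=0$ this is the lifting criterion. In general it says that $E_{n+2}$ consists of permanent cycles.

Finally, for $r=n+2$ the map of fibers in \eqref{eq:Er} factors through $\fib(\overline M_s\to\overline M_{s-n-2})$. This space is contractible for $s\ge n+2$. For $s=n+1$ it is $M$, and the map to it is
\[
\fib(M_{2n+2}\to M_n)\longrightarrow M_n\xrightarrow{\ \sigma^*\ }M,
\]
which is null. So $E_{n+2}^{s,t}$ is trivial for $s>n$.
\end{proof}

\begin{proof}[Proof of Theorem A]
Take $R_\bullet=G_\bullet$. We begin with \eqref{A:obs}. By adjunction,
\[
M_{s+1}\simeq M_s\times_{\Map(UG_s,UY)}\Map(UX,UY).
\]
Restriction along $UX\to UG_s$ is a map $\Map(UG_s,UY)\to\Map(UX,UY)$ with fiber $O_s(f)$ over $f$, and $(Up_s)^*$ is a section of it. So if $g\in M_s$ extends $f$, the fiber of $M_{s+1}\to M_s$ over $g$ is the space of paths in $O_s(f)$ from $Ug$ to $f\circ Up_s$. The obstruction is the component of $Ug$. Over a base point coming from $M$ the fiber is $\Omega O_s(f)$, which gives the $E_1$ term.

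For \eqref{A:corner}, we have $M_0=\Map(UX,UY)$, and $M\to M_0$ is the forgetful map. Let $\mu_X$ and $\mu_Y$ be the action maps. The adjoint $g\colon G_0\to Y$ of $f$ has $Ug=\mu_Y\circ Tf$, and $Up_0=\mu_X$. So $f$ survives to stage $1$ exactly when $\mu_Y\circ Tf\simeq f'\circ\mu_X$ for some $f'$. Precomposing with the unit shows that $f'\simeq f$. The condition therefore says that $f$ is a map of $\mathrm hT$-algebras.

For \eqref{A:nat}, naturality in $X$ and $Y$ is clear from \eqref{eq:ganea}. Given a map $T_1\to T_2$ of simplicial Quillen monads, the restriction functor $V$ preserves weak equivalences and satisfies $U_1V=U_2$. This gives a natural map $F_1\to VF_2$ compatible with the counits. Inductively we obtain maps between the spans in \eqref{eq:ganea}, and so a map $G_\bullet(VX)\to VG_\bullet(X)$ over $VX$. The required map of towers is
\[
\Map(G_\bullet(X),Y)\to\Map(VG_\bullet(X),VY)\to\Map(G_\bullet(VX),VY).
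\]

Parts \eqref{A:conv} and \eqref{A:finite} are Propositions~\ref{prop:conv} and~\ref{prop:finite}. Part \eqref{A:univ} follows from Proposition~\ref{prop:compare}(1) and Lemma~\ref{lem:bar}.

The first claim of \eqref{A:sharp} is Example~\ref{ex:sphere}. For the second, take $Y=G_N$ and let $f$ be adjoint to $G_0\to G_N$. This map survives to stage $N$, so $f\simeq Ug$ for some $g\colon X\to G_N$. Then $U(p_Ng)\simeq\mathrm{id}$. Since $U$ is conservative, $p_Ng$ is an equivalence, and $X$ is a retract of $G_N$.
\end{proof}

\begin{rmk}
If $\cC$ is stable then $UG_s\simeq UX\oplus I_s$, where $I_s$ is the fiber of $Up_s$. The obstructions then lie in the abelian groups $\ho\cC(I_s,UY)$, which do not depend on $f$.
\end{rmk}

\begin{rmk}
Suppose that (a) holds and that $X$ is the only algebra known to be resolvable. Then we do not claim convergence. However, the map $X\simeq\colim\sk_\bullet\to\colim G_\bullet$ exhibits $\Map(X,Y)$ as a retract of $\lim_s\Map(G_s,Y)$.
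\end{rmk}

\subsection{Theorem B: collapse of the $T$-algebra spectral sequence}\label{sec:B}

We now give conditions under which the bar construction is as efficient as \eqref{eq:ganea}. Recall that a monoidal $\infty$-category is \emph{presentably monoidal} if it is presentable and its tensor product preserves colimits in each variable.

\begin{thmB}
Suppose that either
\begin{enumerate}
\item $U$ preserves homotopy pushouts, or
\item $F\dashv U$ is the free--forgetful adjunction for associative algebras in a presentably monoidal $\infty$-category $\cC$.
\end{enumerate}
Then $\sk_\bullet$ is a resolution of $X$. Consequently the $T$-algebra spectral sequence agrees with the Ganea spectral sequence from $E_2$ on. If $\cat_TX\le n$, then it collapses at $E_{n+2}$ onto the rows $s\le n$, and $E_{n+2}^{0,0}$ is exactly the set of maps which lift.
\end{thmB}

\begin{proof}
The consequences follow from Propositions~\ref{prop:unique} and~\ref{prop:finite}, and case (1) is Lemma~\ref{lem:bar}. In case (2) we must show that $\sk_s\to\sk_{s+1}$ is $U$-constant for each $s\ge0$. We move the problem to a presheaf category, where we can compare connectivity with dimension.

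\emph{Step 1: reduction to presheaves.} Let $\mathcal A\subset\cC$ be the full monoidal subcategory on the tensor powers of $UX$. Let $\cE$ be the $\infty$-category of presheaves of spaces on $\mathcal A$, under Day convolution. The Yoneda embedding is monoidal, and $\mathcal A\subset\cC$ extends to a colimit-preserving monoidal functor $\rho\colon\cE\to\cC$ \cite[\S4.8.1]{HA}. Thus $X=\rho X'$ for an algebra $X'$ in $\cE$ whose underlying object is representable.

In both categories $TV=\coprod_kV^{\otimes k}$. The functor induced by $\rho$ on algebras preserves colimits and commutes with $F$ and $U$. So it carries $P_\bullet=B_\bullet X'$ and its skeleta $Z_s$ to $B_\bullet X$ and $\sk_s$. It suffices to factor $Z_s\to Z_{s+1}$ through $X'$ in $\cE_{/X'}$. We omit $U$ from the notation.

Call an object of $\cE$ \emph{projective} if it is a coproduct of representables. Projectives include the unit and are closed under coproducts and tensor products. So $P_i$ is the free algebra on the projective object $V_i=T^iX'$.

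\emph{Step 2: connectivity.} Truncation $\tau_{\le s}$ is a monoidal localization of $\cE$. It therefore induces a left adjoint from algebras in $\cE$ to algebras in $\tau_{\le s}\cE$, and the latter have $s$-truncated mapping spaces. For a cosimplicial $s$-truncated space we have $\Tot\simeq\Tot_{s+1}$. Since $|P_\bullet|\simeq X'$ by monadicity, it follows that $\tau_{\le s}Z_{s+1}\simeq\tau_{\le s}X'$.

The map $Z_{s+1}\to X'$ also has a section in $\cE$, so its objectwise fibers are $s$-connected. Hence, for any projective $W$ over $X'$, the space $L(W)$ of lifts of $W\to X'$ to $Z_{s+1}$ is $s$-connected.

\emph{Step 3: a linear section.} Regard $Z_{s+1}\to X'$ as a map of left $Z_s$-modules. Let $S$ be its space of $Z_s$-linear sections, and let $S_i$ be its space of $P_i$-linear sections for $i\le s$. The functor sending an algebra to its presentable $\infty$-category of modules preserves weakly contractible colimits; this follows from \cite[Theorem 4.8.5.11]{HA}. So $Z_s$-modules form the limit, along restriction, of the $\infty$-categories of $P_i$-modules. Therefore
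\[
S\simeq\lim_{[i]\in\Delta_{\le s}}S_i .
\]

A module $N$ over the free algebra $P_i$ is the coequalizer of
\[
P_i\otimes V_i\otimes N\rightrightarrows P_i\otimes N,
\]
where one map multiplies $V_i$ into $P_i$ and the other lets it act on $N$. Indeed, both sides preserve colimits in $N$, so it is enough to treat free modules. For these, the part of word length $k$ is indexed by a path with $k+1$ vertices and $k$ edges, which is contractible.

Taking $N=X'$ shows that $S_i$ is the equalizer of two maps $L(X')\rightrightarrows L(V_i\otimes X')$ between $s$-connected spaces. Thus $S_i$ is $(s-1)$-connected. By Lemma~\ref{lem:nonempty} there is a $Z_s$-linear section $\lambda\colon X'\to Z_{s+1}$.

\emph{Step 4: the factorization.} The structure map $Z_s\to Z_{s+1}$ and the composite $Z_s\to X'\xrightarrow{\lambda}Z_{s+1}$ are both maps of $Z_s$-modules over $X'$. Their source is the free module on the unit $\mathbf 1$, so they are two points of $L(\mathbf 1)$. This space is connected by Step 2. Hence they are homotopic over $X'$.
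\end{proof}

\subsection{Applicable contexts}

We record how the hypotheses above are verified in practice.

\begin{prop}
Suppose that the strict monad $T$ preserves sequential colimits and that sequential colimits in $\cC$ preserve weak equivalences. Then condition (i) of Theorem A\eqref{A:conv} holds. In particular, it holds for every finitary simplicial Quillen monad on $\sSet^S$.
\end{prop}

\begin{proof}
Represent a sequence of algebras by cofibrations between cofibrant algebras. Its strict colimit is its homotopy colimit. This colimit is preserved by the strict forgetful functor, and by hypothesis it is also a homotopy colimit in $\cC$.
\end{proof}

\begin{cor}
Under either condition of Theorem A\eqref{A:conv}, every compact object $X$ of the $\infty$-category of algebras has finite $T$-category. So a number of obstructions depending only on $X$ decides every lifting problem with source $X$.
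\end{cor}

\begin{proof}
The identity of $X\simeq\colim_sG_s$ factors through some $G_n$.
\end{proof}

Case (1) of Theorem B covers spaces and spectra with a group action, and modules over a ring spectrum. Case (2) covers $A_\infty$ spaces and $A_\infty$ algebras over a commutative ring spectrum. Over a field, the $E_2$ term of \eqref{eq:JN} is given for $s,t>0$ by $HH^{s+1}(\pi_*X;\pi_{*+t}Y)$ \cite[\S5.2]{JN}. Theorem B bounds the differentials by the cell structure of $X$, whether or not these groups vanish for large $s$.

\section{Computations}\label{sec:comp}

The first example completes the proof of Theorem A. The others show that the bar construction, or the absence of all hypotheses, does not allow the same conclusions.

\subsection{Group actions}

\begin{example}\label{ex:sphere}
Let $T=C_2\times-$ on spaces. Let $X=S^n$ with the antipodal action, and let $Y=K(\mathbb F_2,n)$ with the trivial action. The equivariant cell structure of the sphere gives $\cat_TX\le n$. The sequence $R_s=X\times S^s$, with the diagonal action, is cellular and starts with $FUX$. It is a resolution, since $S^s\to S^{s+1}$ is nonequivariantly null. By Proposition~\ref{prop:unique} we may use it in place of $G_\bullet$, and
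\[
\pi_0M_s=H^n\big((S^n\times S^s)/C_2;\mathbb F_2\big).
\]

The sphere bundle $(S^n\times S^s)/C_2\to\mathbb{RP}^s$ has mod $2$ Euler class $w^{n+1}$, where $w$ classifies the double cover. Let $f\in H^n(S^n;\mathbb F_2)$ evaluate to $1$ on the fundamental class. By the Gysin sequence, $f$ survives to stage $s$ exactly when $w^{n+1}=0$ on $\mathbb{RP}^s$, that is, when $s\le n$. So $f$ survives to stage $n$ and does not lift.

Now consider $w^n\in H^n(\mathbb{RP}^n;\mathbb F_2)=\pi_0M$. Its image in $\pi_0M_s$ is also the pullback of $w^n$ from $\mathbb{RP}^s$, so it vanishes for $s<n$. It is nonzero for $s=n$, because $R_n\to X$ has a section. So, with the constant map as base point, $E_r^{n,n}$ is nontrivial for all $r$.
\end{example}

\subsection{Rational $E_\infty$ algebras}

Let $T$ be the $E_\infty$ monad on $H\bQ$-modules. We model its algebras by commutative differential graded $\bQ$-algebras, graded homologically. The next example shows that Theorem B has no analogue here.

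\begin{example}\label{ex:koszul}
Fix $N\ge2$. Lemma~\ref{lem:koszul} below gives an inclusion $X\subset Y$ of nonnegatively graded algebras such that:
\begin{itemize}
\item $X$ is the Koszul complex on finitely many elements of a finitely generated polynomial ring;
\item $H_0X=H_0Y$, and $H_iY=0$ for $0<i<N$;
\item $H_NX\to H_NY$ is nonzero.
\end{itemize}
Write $R=H_0X$. The algebra $X$ is a pushout $FV_0\amalg_{FV_1}F0$, where $V_0$ and $V_1$ are vector spaces in degree $0$. So $\cat_TX\le1$.

The fiber of $Y\to R$ has homology in degrees $\ge N$. So for any vector space $V$ in degree $0$, the space of lifts of a map $FV\to R$ to $Y$ is $(N-1)$-connected. In characteristic $0$ each $T^iR$ is concentrated in degree $0$, so this applies to each $B_iR\to R$. By Lemma~\ref{lem:nonempty}, the map from the $N$-skeleton of $B_\bullet R$ to $R$ lifts to $Y$.

Precomposing with the map of skeleta induced by $X\to R$ gives a point of $\Tot_N\Map(B_\bullet X,Y)$. Its underlying map $f\colon UX\to UY$ is thus an $H_\infty$ map which reaches $E_{N+1}^{0,0}$ in \eqref{eq:JN}. It induces the identity on $H_0$. It factors through $UR$, so it induces zero on $H_N$.

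Suppose that $f\simeq Ug$. Maps from $X$ to the discrete ring $R$ are determined by their effect on $H_0$, so $g$ is a lift of $X\to R$. The space of such lifts is a pullback of $(N-1)$-connected spaces, and is therefore connected. So $g$ is homotopic to the inclusion, which is nonzero on $H_N$. This is a contradiction. Hence $f$ does not lift, and by Theorem A\eqref{A:finite} it does not survive to stage $2$ of the Ganea tower.
\end{example}

\subsection{Monads on pairs of simplicial sets}

Let $\Gamma$ be an infinite cyclic group. Let $\Psi\colon\Set\to\Set$ preserve filtered colimits and reflexive coequalizers, and apply it degreewise to simplicial sets. Consider triples $(Z,Q,\phi)$ consisting of a simplicial $\Gamma$-set $Z$, a simplicial set $Q$, and a map $\phi\colon\Psi(Z/\Gamma)\to Q$. These are the strict algebras over the monad
\[
T(A,B)=(\Gamma\times A,\ B\amalg\Psi A)
\]
on $\sSet^2$. It comes from a two-sorted algebraic theory, so it is simplicial Quillen and satisfies (a) and (b) \cite[\S4.4.1]{JN}.

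The triples with $Z$ discrete are the strict algebras over the finitary simplicial monad
\[
T'(A,B)=(\Gamma\times\pi_0A,\ B\amalg\Psi\pi_0A).
\]
Its free functor takes horn inclusions in the first variable to isomorphisms. A pushout along a horn inclusion in the second variable changes only $Q$, by an anodyne extension. So the transferred model structure exists and $T'$ is simplicial Quillen \cite[\S3.1]{JN}. As for any such monad on $\sSet^2$, all algebras are resolvable \cite[\S3.3.1]{JN}.

Let $K$ be a pointed Kan complex and let $Y=(*,K,\mathrm{const})$. For either monad, write $(Z_\bullet,Q_\bullet,\phi_\bullet)$ for the strict bar construction of $X=(Z,Q,\phi)$. Each $\phi_i$ is injective, and a map from the $i$th term to $Y$ is a map $Q_i\to K$ sending $\Psi(Z_i/\Gamma)$ to the base point. So the cosimplicial space defining \eqref{eq:JN} is
\begin{equation}\label{eq:pairs}
\Map_*\big(Q_\bullet/\Psi(Z_\bullet/\Gamma),\,K\big).
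\end{equation}
Here $Z_i=\Gamma^{i+1}\times Z$, and $|Q_\bullet|\to Q$ is an equivalence by the extra degeneracy.

\begin{example}\label{ex:phantom}
Use $T$ with $\Psi A=IA\otimes IA$, where $IA$ is the kernel of the augmentation $\bZ[A]\to\bZ$. Let $Z$ be the universal cover of $S^1=\Delta^1/\partial\Delta^1$, and let $X=(Z,\Psi S^1,\mathrm{id})$. The functor $Z\mapsto(Z,\Psi(Z/\Gamma),\mathrm{id})$ is a left adjoint, so $X$ is obtained from the free algebra on one point by attaching one $1$-cell. Thus $X$ is cofibrant and $\cat_TX\le1$. The only algebra map $X\to Y$ is the constant one.

By the Eilenberg--Zilber theorem, $\Psi S^1\simeq K(\bZ,2)$. Take $K\simeq S^3$, and let $f\colon\Psi S^1\to K$ be an essential map whose restriction to every skeleton of $\mathbb{CP}^\infty$ is null. Such maps exist by a theorem of Gray \cite{Gray}. Regarded as a map $UX\to UY$, it does not lift.

Since $Z$ is contractible, each $\Psi(Z_i/\Gamma)=\Psi(\Gamma^i\times Z)$ is homotopy discrete. So the $s$th skeletal stage of $|\Psi(Z_\bullet/\Gamma)|$ has the homotopy type of a complex of dimension at most $s$. The composite of $f$ with the augmentation of $|Q_\bullet|$ is null on this subcomplex. By homotopy extension, its restriction to the $s$th skeletal stage of $|Q_\bullet|$ is homotopic to a map sending the subcomplex to the base point. By \eqref{eq:pairs}, this is a point of $\Tot_s$ over $[f]$.

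So $f$ lies in $E_r^{0,0}$ of \eqref{eq:JN} for every $r$. By Theorem A\eqref{A:finite}, it does not survive to stage $2$ of the Ganea tower.
\end{example}

\begin{example}\label{ex:noa}
Use $T'$ with $\Psi$ the identity, and let $X=(*,*,\mathrm{id})$. This algebra is again obtained from the free algebra on one point by attaching one $1$-cell. So it is cofibrant, and $\Map(X,Y)$ is a point.

In \eqref{eq:pairs}, $Q_\bullet$ is a contractible simplicial set and $Z_\bullet/\Gamma$ is the nerve of $\Gamma$. The quotient is equivalent to $S^2$, so $E_2^{s,t}=\widetilde H^s(S^2;\pi_tK)$. For $K=K(\bZ,3)$ the only nonzero entry is $E_2^{2,3}=\bZ$. No spectral sequence with this $E_2$ term converges to the homotopy of a point. So (a) cannot be dropped from the theorem of Johnson and Noel, even for finitary monads on $\sSet^2$.
\end{example}

\subsection{Monads on discrete model categories}

In the last two examples the homotopy theories are ordinary categories. We obtain them from Lemma~\ref{lem:discrete} below. The first realizes a classical nonmonadic functor (see \cite[\S1]{Yan}) by a Quillen monad.

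\begin{example}\label{ex:nob}
Let $\cC$ be the category of cospans $A_0\to A_2\leftarrow A_1$ of small categories. Let $P$ be the cospan $[0]\to[1]\leftarrow[0]$ which picks out the two objects of $[1]$. A map from $P$ to a coproduct of copies of $P$ is the inclusion of a summand.

Let $\cD\simeq\mathrm{Cat}$ be the full subcategory of cospans of isomorphisms. The reflection $T$ sends a cospan to the constant one on $A_2$. It preserves all colimits, so (a) holds. On $\cD$, the functor $\cC(P,-)$ takes a category to its set of arrows. This functor is conservative and preserves sequential colimits. By Lemma~\ref{lem:discrete}, $T$ is simplicial Quillen, and Theorem A\eqref{A:conv} applies.

The derived monad sends a set $A$ to $A\amalg A\amalg A$, the set of arrows in a disjoint union of copies of $[1]$. A homotopy $T$-algebra map is a function on arrows which commutes with taking the identity of the source and the identity of the target. All mapping spaces are discrete, so the $E_2$ term in \eqref{eq:JN} consists of these functions, in bidegree $(0,0)$. If $X=Y$ is the group of order $3$, there are nine such functions and only three functors. So (b) cannot be dropped either, even if the bar construction is derived.
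\end{example}

\begin{example}\label{ex:omega}
Let $\cD$ be the category of sets with a constant $c$ and partial constants $e_\alpha$ for $0\le\alpha\le\omega$, where $e_\alpha$ is defined exactly when $e_\beta$ is defined and equal to $c$ for all $\beta<\alpha$. Maps preserve $c$ and all defined constants. These are the models of a countable limit theory, so $\cD$ is locally presentable \cite[Ch.~5]{AR}. The underlying set functor $V$ is conservative, by induction on $\alpha$. It has the left adjoint $A\mapsto A\amalg\{c,e_0\}$.

Let $\cC$ be the category of triples $(A,D,A\to VD)$ with $A$ a set and $D\in\cD$. It is locally presentable, and $\cD$ is equivalent to the reflective subcategory on which $A\to VD$ is bijective. The triple $P$ given by the unit on a one-point set corepresents $A$, and so satisfies the hypothesis of Lemma~\ref{lem:discrete}. Thus $V$ is the derived forgetful functor of a simplicial Quillen monad.

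Let $X$ be the one-point algebra. For $\alpha\le\omega$, let $Y_\alpha$ be the two-point algebra in which $e_\beta=c$ for $\beta<\alpha$ and $e_\alpha\ne c$. The constant maps give a sequence $Y_0\to Y_1\to\cdots$ of $U$-constant maps over $X$, with a cocone to $Y_\omega$. By Proposition~\ref{prop:compare}(1), every cellular sequence maps to $Y_\bullet$, so its colimit maps to $Y_\omega$. But there is no map $X\to Y_\omega$, because $e_\omega=c$ in $X$. Hence $X$ is not even a retract of the colimit of a cellular sequence.
\end{example}

\subsection{Computational lemmas}

It remains to prove two results used above.

\begin{lem}\label{lem:koszul}
For every $N\ge2$ there is an inclusion $X\subset Y$ with the three properties listed in Example~\ref{ex:koszul}.
\end{lem}

\begin{proof}
Let $A=\bQ[u_1,\dots,u_N]$, and put $\ell_i=\sum_ji^{j-1}u_j$ for $1\le i\le2N$. By the Vandermonde determinant, any $N$ of these linear forms are linearly independent. Let
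\[
X=A[x_1,\dots,x_{2N}]\otimes\Lambda(y_1,\dots,y_{2N}),\qquad |y_i|=1,\quad\partial y_i=\ell_ix_i .
\]
Give $A$ multidegree $0\in\mathbb N^{2N}$, and give $x_i$ and $y_i$ the $i$th basis vector as multidegree. The \emph{weight} of a multidegree is the sum of its entries.

The part of $X$ in multidegree $\alpha$ is the Koszul complex over $A$ on those $\ell_i$ with $\alpha_i>0$. In weights $\le N$ these form a regular sequence, so there the homology of $X$ lies in degree $0$. For $\alpha=(1,\dots,1)$, a change of basis gives the Koszul complex on $(u_1,\dots,u_N,0,\dots,0)$, with $N$ zeros. So $H_NX$ is nonzero in weight $2N$.

Form $Y$ as follows. For $i=1,\dots,N-1$ in turn, adjoin free graded commutative variables of degree $i+1$ to kill a weight-homogeneous basis of $H_i$. This leaves $H_0$ unchanged and gives $H_iY=0$ for $0<i<N$. By induction, every new variable has weight greater than $N$. Let $V$ be their span.

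No product of two new variables occurs in weight $2N$. So in this weight $Y/X$ is a part of $X\otimes V$ involving only weights less than $N$ of $X$. Filter it by the degree in $V$. The associated graded has differential $\partial\otimes1$, so its homology lies in degrees $2,\dots,N$. Hence $H_{N+1}(Y/X)$ vanishes in weight $2N$, and $H_NX\to H_NY$ is injective in that weight.
\end{proof}

\begin{lem}\label{lem:discrete}
Let $\cC$ be a locally presentable ordinary category. Let $P$ be an object such that $A\to\cC(P,\coprod_AP)$ is bijective for every set $A$. Let $\cD\subset\cC$ be a full reflective subcategory on which $\cC(P,-)$ is conservative. Then $\cC$ has a simplicial model structure for which the reflection $T$ is simplicial Quillen, with derived forgetful functor $\cC(P,-)\colon\cD\to\Set$.
\end{lem}

\begin{proof}
The map $\emptyset\to P$ generates an orthogonal factorization system \cite{Bou77}, whose right class consists of the maps inverted by $\cC(P,-)$. Take these as the weak equivalences, the left class as the cofibrations, and all maps as the fibrations. The acyclic cofibrations are the isomorphisms, and the model category axioms follow.

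Give $\cC$ discrete mapping spaces, with tensors and cotensors defined through $\pi_0$. Maps of discrete simplicial sets are Kan fibrations and lifts are unique, so axiom SM7 holds. For any $C$, the counit $\coprod_{\cC(P,C)}P\to C$ is a cofibrant replacement. So the cofibrant objects are the coproducts of copies of $P$, and $\cC(P,-)$ identifies the underlying $\infty$-category with $\Set$.

Finally, give $\cC_T\simeq\cD$ the model structure in which the weak equivalences are the isomorphisms and all maps are fibrations and cofibrations. The inclusion into $\cC$ is a simplicial right Quillen functor. By hypothesis it preserves and reflects weak equivalences.
\end{proof}

\end{document}
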